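\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand\S{{\mathcal S}}
\newcommand\E{\mathbb E}
\newcommand\cE{\mathcal E}
\newcommand\cx{\le_{\mathrm{cx}}}
\newcommand\eps{\varepsilon}
\newcommand\Cat{\operatorname{Cat}}

\title{Extremal consecutive patterns at every length and in convex order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for every $n$, a consecutive pattern of length $m$ is avoided by at most as many permutations of length $n$ as $12\dots m$, and by at least as many as $12\dots(m-2)m(m-1)$, and we find all cases of equality. These inequalities were conjectured for all $n$ in a paper of Nakamura, and proved for large $n$ by Elizalde. We deduce them from a stronger theorem: the same two patterns maximize and minimize the average of every convex function of the number of occurrences. We also show that $134\dots m2$ is the most avoided non-overlapping pattern for every $n$.
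\end{abstract}

\section{Introduction and background}

Elizalde and Noy~\cite{EN} conjectured that the increasing pattern $12\dots m$ is the easiest consecutive pattern of length $m$ to avoid. Nakamura~\cite[Conjectures~1 and~2]{Nak} stated this conjecture for permutations of every length $n$, and conjectured that $12\dots(m-2)m(m-1)$ is the hardest pattern to avoid, again for every $n$. After partial results in~\cite{EN2}, Elizalde~\cite{Eli} proved both statements for sufficiently large $n$ by comparing exponential growth rates. Perarnau~\cite{Per} later obtained the first of these asymptotic results, for $m\ge5$, by a probabilistic argument. To our knowledge, the conjectures for all $n$ have remained open for $m\ge4$. The case $m=3$ and the comparison of $1342$ with $1243$ were settled by injections in~\cite{EN}; see also the survey~\cite{Sur}.

In this paper we prove both conjectures in full. They come out of a theorem about the whole distribution of the number of occurrences. A heuristic in~\cite{Eli} observes that all patterns of length $m$ occur equally often on average, so that a pattern whose occurrences bunch together should also be absent more often. The exact way to say that one distribution is more spread out than another with the same mean is the convex order. We show that the two patterns above are the largest and the smallest in this order. We also extend to all $n$ the theorem of~\cite{Eli} on the most avoided non-overlapping pattern.

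Our proofs compare generating functions coefficient by coefficient. They start from a form of the cluster method of Goulden and Jackson~\cite{GJ} with non-negative remainders, similar to the identities used for words by Guibas and Odlyzko~\cite{GO}. The idea of bounding clusters by adding one occurrence at a time comes from~\cite{Eli}. The induction in Section~\ref{sec:pad} is the one behind the one-sided local lemma, which was applied to consecutive patterns in~\cite{Per}.

The remainder of this section sets up these tools. Section~\ref{sec:most} treats the increasing pattern, Section~\ref{sec:nol} treats non-overlapping patterns, and Section~\ref{sec:least} completes the lower bound. Section~\ref{sec:final} lists some consequences and open questions.

\subsection{Consecutive patterns}

Throughout, $m\ge3$. An {\em occurrence} of $\sigma\in\S_m$ in a sequence of distinct numbers consists of $m$ adjacent letters in the same relative order as $\sigma$. As in~\cite{Eli}, we write $c_\sigma(\pi)$ for the number of occurrences in $\pi$, and $\alpha_n(\sigma)$ for the number of $\pi\in\S_n$ with $c_\sigma(\pi)=0$. We abbreviate
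$$\iota=12\dots m,\qquad \tau=12\dots(m-2)m(m-1),\qquad \upsilon=134\dots m2.$$

Let $O_\sigma$ be the set of $\ell\in\{1,\dots,m-1\}$ such that two occurrences can start at distance $\ell$, and let $p=\min O_\sigma$. Then $p=1$ exactly when $\sigma$ is monotone, and $\sigma$ is called {\em non-overlapping} when $p=m-1$. Reversal and complementation, which we call {\em symmetries}, preserve both $O_\sigma$ and the distribution of $c_\sigma$.

We write $\sigma\cx\sigma'$ if
$$\sum_{\pi\in\S_n}\varphi(c_\sigma(\pi))\le\sum_{\pi\in\S_n}\varphi(c_{\sigma'}(\pi))$$
for every $n$ and every convex function $\varphi$ on $\{0,1,2,\dots\}$. The indicator function of $0$ is convex, so this implies that $\alpha_n(\sigma)\le\alpha_n(\sigma')$ for all $n$. Our results are the following.
\begin{itemize}
\item Every $\sigma\in\S_m$ satisfies $\tau\cx\sigma\cx\iota$. In particular,
$$\alpha_n(\tau)\le\alpha_n(\sigma)\le\alpha_n(\iota)\qquad\text{for all }n.$$
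\item Equality holds on the right if and only if $n\le m$ or $\sigma$ is monotone. It holds on the left if and only if $n<m+p$, or $\sigma$ is non-overlapping with $|\sigma_1-\sigma_m|=m-2$.
\item Every non-overlapping $\sigma\in\S_m$ satisfies $\alpha_n(\sigma)\le\alpha_n(\upsilon)$ for all $n$.
\end{itemize}
They are proved in Theorems~\ref{thm:most}, \ref{thm:nol} and~\ref{thm:least}.

\subsection{The cluster method}

Let $X_1,X_2,\dots$ be independent and uniform in $(0,1)$. The relative order of the {\em word} $X_1\dots X_n$ is a uniform permutation. Put
$$P=P_\sigma=\sum_{n\ge0}\E\big[u^{c_\sigma(X_1\dots X_n)}\big]z^n.$$
For formal series in $u$ and $z$, the notation $A\preceq B$ means that $B-A$ has non-negative coefficients.

A {\em $k$-cluster} is a permutation covered by $k$ marked occurrences, each overlapping the next. Let $r_{n,k}$ be the number of $k$-clusters of length $n$, and let $s_k=\sum_n r_{n,k}z^n/n!$. By \cite[Lemma~2.9]{Eli},
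\begin{equation}\label{eq:r2}
r_{m+\ell,2}\le\binom{2\ell-1}{\ell}\qquad(1\le\ell<m).
\end{equation}
Define $G_k$ by letting $[u^jz^n]G_k$ be the expected number of ways to mark $k$ occurrences in $X_1\dots X_n$ so that each overlaps the next, the last one ends at position $n$, and exactly $j$ occurrences start before the first marked one. We add a superscript when the pattern needs to be specified.

\begin{lemma}\label{lem:G}
We have $P=1+zP+(u-1)G_1$ and, for $k\ge1$,
\begin{equation}\label{eq:G}
G_k+G_{k+1}=s_kP+uG_{k+1}.
\end{equation}
\end{lemma}

\begin{proof}
An occurrence ending at the last letter changes a weight $u^j$ into $u^j+(u-1)u^j$, which gives the first identity. For the second, fix the marks. Suppose that $a$ occurrences lie entirely to the left of the first marked one, and that $b$ others start before it and overlap it. Write
$$u^{a+b}=u^a+(u-1)(u^a+\dots+u^{a+b-1}).$$
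By independence, the term $u^a$ contributes $s_kP$. The other terms correspond to marking one of the $b$ occurrences, and they contribute $(u-1)G_{k+1}$.
\end{proof}

Iterating these identities gives the cluster formula $1/P=1-z-\sum_k(u-1)^ks_k$ of~\cite{GJ}. Iterating the inequality $G_k\preceq s_kP+uG_{k+1}$ instead gives
\begin{equation}\label{eq:full}
G_2\preceq P\sum_{k\ge2}u^{k-2}s_k.
\end{equation}
All our comparisons are based on the next proposition.

\begin{proposition}\label{prop:compare}
Let $\sigma,\sigma'\in\S_m$, and suppose that a series $C$ satisfies
$$G_2^\sigma\preceq CP_\sigma\qquad\text{and}\qquad CP_{\sigma'}\preceq G_2^{\sigma'}.$$
Then $\sigma\cx\sigma'$. If also $[u^0z^{n_1}](G_2^{\sigma'}-CP_{\sigma'})>0$, then $\alpha_n(\sigma)<\alpha_n(\sigma')$ for all $n\ge n_1$. If the hypotheses hold only at $u=0$, we still have $\alpha_n(\sigma)\le\alpha_n(\sigma')$ for all $n$.
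\end{proposition}

\begin{proof}
By Lemma~\ref{lem:G}, $\big(1-z-(u-1)z^m/m!\big)P=1+(u-1)^2G_2$. The first factor is the same for both patterns, so
$$P_{\sigma'}-P_\sigma=(u-1)^2D,\qquad\text{where}\quad D=P_\sigma G_2^{\sigma'}-P_{\sigma'}G_2^\sigma\succeq P_\sigma\,(G_2^{\sigma'}-CP_{\sigma'})\succeq0.$$
Extracting the coefficient of $z^n$ and replacing each $u^j$ by $\varphi(j)$, we get
$$\E\varphi(c_{\sigma'})-\E\varphi(c_\sigma)=\sum_j\big(\varphi(j)-2\varphi(j+1)+\varphi(j+2)\big)\,[u^jz^n]D\ge0.$$
The other two claims follow by setting $u=0$, since all the coefficients of $P_\sigma(0,z)$ are positive.
\end{proof}

\subsection{Adding letters without creating occurrences}\label{sec:pad}

Let $\cE$ be the event that the $j$th occurrence ends at position $e$. For $j=0$ we take $e=0$ and let $\cE$ be the sure event. Let $Q_i$ be the probability, given $\cE$, that no occurrence ends in positions $e+1,\dots,e+i$, and put $h_i=1-Q_i/Q_{i-1}$. Then $h_i=0$ if $i<m$ and $i\notin O_\sigma$. An occurrence prescribes the order of its last $k$ letters, so $Q_{i-1}-Q_i\le Q_{i-k}/k!$ for $1\le k\le\min(i,m)$. Equivalently,
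\begin{equation}\label{eq:h}
h_i\le\frac1{k!}\prod_{l=i-k+1}^{i-1}(1-h_l)^{-1}.
\end{equation}

Let $\overline P=P-uG_1$ be the part of $P$ coming from words that do not end with an occurrence. Suppose that $f\ge1$ and that, for every $\cE$, the product of any $f$ consecutive factors $(1-h_i)^{-1}$ is at most $y_f$. Then $Q_i\le y_fQ_{i+f}$, and summing over $\cE$ gives
\begin{equation}\label{eq:pad}
z^fP\preceq y_f\overline P\preceq y_fP.
\end{equation}

\section{The most avoided pattern}\label{sec:most}

We first describe a family of series $C$ with $CP_\iota\preceq G_2^\iota$. We then show that every non-monotone pattern satisfies $G_2\preceq CP$ for some $C$ in this family. Let $\eps=1/\big((m-1)\,(m-1)!\big)$.

\begin{lemma}\label{lem:padmon}
For the pattern $\iota$, inequality~\eqref{eq:pad} holds with $y_f=(3/2)^f$ if $m=3$, and with $y_f=\frac m{m-1}(1-\eps)^{-\max(f-m+1,0)}$ if $m\ge4$.
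\end{lemma}

\begin{proof}
Let $e>0$. Given $\cE$ and $X_1,\dots,X_{e-m+1}$, the letter $X_e$ is the largest of $m-1$ uniform points in $(X_{e-m+1},1)$, so $h_1\le1/m$. If no occurrence ends at $e+1$, then $X_e>X_{e+1}$, so $h_2=\dots=h_{m-1}=0$. Both facts are trivial when $e=0$.

If $m\ge4$, then $(1-\eps)^{m-1}\ge1-1/(m-1)!\ge1-1/m$. By induction, using~\eqref{eq:h} with $k=m$, we have $h_i\le\eps$ for $i\ge2$, and any $m-1$ consecutive factors $(1-h_i)^{-1}$ have product at most $m/(m-1)$. This gives the stated $y_f$.

Let $m=3$ and $i\ge3$. Put $n=e+i-3$ and condition on the descent set of $X_1\dots X_n$. If this word ends with an ascent, then $X_n>X_{n+1}$ with probability at least $1/2$. Otherwise, we use that $X_{n+1}>X_{n+2}$ with probability $1/2$. In either case, no occurrence then ends at $n+1$ or $n+2$, so $Q_{i-1}\ge Q_{i-3}/2$. Since $Q_{i-1}-Q_i\le Q_{i-3}/6$, we get $h_i\le1/3$.
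\end{proof}

With these values of $y_f$, let $\theta_f=\big(1-y_{m-1}\frac{(m+1)!}{(2m)!}\big)/y_f$. Explicitly,
$$\theta_f=\frac{37}{40}\Big(\frac23\Big)^f\quad(m=3),\qquad
\theta_f=\Big(1-\frac1m-\frac{(m+1)!}{(2m)!}\Big)(1-\eps)^{\max(f-m+1,0)}\quad(m\ge4).$$
We call a series $C=\sum_{j,f\ge1}C_{j,f}\,u^{j-1}z^{m+j+f}$ with non-negative coefficients {\em admissible} if
$$\Lambda_j:=(m+j)!\sum_{f\ge1}\frac{C_{j,f}}{\theta_f}\le1\qquad\text{for all }j\ge1.$$

\begin{proposition}\label{prop:adm}
If $C$ is admissible, then $CP_\iota\preceq G_2^\iota$.
\end{proposition}

\begin{proof}
For $r\ge m$, let $W_r$ be the series for words whose last $r$ letters increase, where $u$ counts the occurrences of $\iota$ that start before these letters. Let $H_r$ be the part of $W_r$ in which the last maximal increasing run has length exactly $r$, and let $V_r=H_r+\dots+H_{r+m-2}$. Then $W_m=G_1$ and $W_r=H_r+uW_{r+1}$, so
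$$G_2=W_{m+1}+\dots+W_{2m-1}=\sum_{j\ge1}u^{j-1}V_{m+j}.$$
Appending $r$ increasing letters to a word, and separating cases by the length of the last run, gives
$$\frac{z^r}{r!}P=V_r+W_{r+m-1}=V_r+H_{r+m-1}+uW_{r+m}.$$
By independence, $H_{r+m-1}\preceq\frac{z^{r+m-1}}{(r+m-1)!}P$ and $W_{r+m}\preceq\frac{z^r}{r!}G_1$. Thus, for $r\ge m+1$ and $f\ge1$, two applications of~\eqref{eq:pad} give
$$V_r\succeq\frac{z^r}{r!}\overline P-\frac{z^{r+m-1}}{(r+m-1)!}P
\succeq\Big(1-y_{m-1}\frac{(m+1)!}{(2m)!}\Big)\frac{z^r}{r!}\overline P
\succeq\theta_f\frac{z^{r+f}}{r!}P.$$
It follows that $CP\preceq\sum_j\Lambda_ju^{j-1}V_{m+j}\preceq G_2$.
\end{proof}

We say that $\sigma$ has an {\em admissible bound} if $G_2^\sigma\preceq CP_\sigma$ for some admissible $C$. For several short patterns, \eqref{eq:full} already provides one.

\begin{lemma}\label{lem:one}
If $m\le5$, $\sigma_1=1$ and $O_\sigma\subseteq\{2,m-1\}$, then $\sigma$ has an admissible bound.
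\end{lemma}

\begin{proof}
Take $C=\sum_{j\ge1}u^{j-1}s_{j+1}$. It has the required form because a $(j+1)$-cluster has length at least $m+2j$. By~\eqref{eq:r2}, for $m=3,4,5$ respectively, $\Lambda_1$ is at most
$$\frac{3/5}{\theta_1}=\frac{36}{37},\qquad\frac{1/2+5/21}{\theta_2}=\frac{248}{251},\qquad\frac{3/7+5/72}{\theta_3}<1.$$

The first letter of a cluster is its minimum. Extend a cluster of length $n$ by an occurrence starting $\ell$ positions further left. The result is determined by how the $\ell-1$ new letters other than the first interleave with the $n-m+\ell$ old letters outside the new occurrence. Hence the probability is multiplied by at most
$$\binom{n-m+2\ell-1}{\ell-1}\frac{n!}{(n+\ell)!}\le\frac1{(\ell-1)!\,(n+m)}.$$
To check the inequality, note that the left side is $\frac{n-m+3}{(n+1)(n+2)}$ for $\ell=2$, and $\frac n{(\ell-1)!(n+m-2)(n+m-1)}$ for $\ell=m-1$.

The extension increases $f$ by $\ell-1$, and $\theta_f/\theta_{f+1}\le y$, where $y=3/2$, $18/17$, $96/95$ for $m=3,4,5$. A $j$-cluster has length $n\ge m+2j-2$, so for $j\ge2$,
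$$\frac{\Lambda_j}{\Lambda_{j-1}}\le\frac{m+j}{2(m+j-1)}\sum_{\ell\in\{2,m-1\}}\frac{y^{\ell-1}}{(\ell-1)!}.$$
The right side is at most $15/16$, $0.98$ and $0.70$ in the three cases.
\end{proof}

For the other patterns we cut long clusters short. Consider a marked word counted by $G_2$. Let $o_0$ be its last occurrence and $o_1$ the other marked one. For $i\ge1$, let $o_{i+1}$ be the last occurrence that starts before $o_i$, provided that it overlaps $o_i$. We call $o_0,o_1,\dots$ the {\em tail}, and we call the distances between the starting positions of successive members its {\em steps}. The steps equal to $m-1$ divide the tail into {\em blocks}, so that neighboring blocks share exactly one letter.

We will choose a member $o_i$ with $i\ge1$ and split the word into two pieces in one of two ways:
\begin{itemize}
\item[(A)] just before the first letter of $o_i$;
\item[(B)] just after the first letter of $o_i$, which we allow only if $o_i$ is the leftmost member of its block.
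\end{itemize}
The exponent of $u$ equals the number of occurrences in the left piece plus $i-1+v$, where $v$ counts the occurrences that start before $o_i$ and are broken by the cut. We have $v=0$ for cut~(B), and also for cut~(A) at the left end of the tail.

Given the left piece, consider the probability that the word continues with occurrences $o_i,\dots,o_0$ having prescribed steps, and with no other occurrence starting between $o_i$ and $o_1$. This probability is constant for cut~(A), and depends only on the last letter of the left piece for cut~(B). Add these probabilities over the allowed step sequences with a given $i$ and a right piece of length $L$, and bound the sum independently of the left piece. Assigning this bound to $u^{i-1+v}z^L$, for each possible $v$, produces a series $C$ with $G_2\preceq CP$.

For cut~(B) we use the following formula. If the first letter of $\pi\in\S_{n+1}$ is $k+1$, then the probability that $X_1\dots X_{n+1}$ has relative order $\pi$, given $X_1=x$, is
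\begin{equation}\label{eq:cond}
\frac1{n!}\binom nk x^k(1-x)^{n-k}.
\end{equation}
This is always at most $1/n!$, and it is at most $\frac38\cdot\frac1{n!}$ when $2\le k\le n-2$. Indeed, the symmetric function $M(k,l)=\max_x\binom{k+l}kx^k(1-x)^l$ satisfies $M(2,2)=3/8$ and
$$\frac{M(k+1,l)}{M(k,l)}=\frac{(1+1/k)^k}{(1+1/(k+l))^{k+l}}<1.$$

\begin{lemma}\label{lem:four}
The patterns $2143$ and $2413$ have admissible bounds.
\end{lemma}

\begin{proof}
A block with $i$ members has $2i+2$ letters $x_1,\dots,x_{2i+2}$. Let $\Cat_i$ be the $i$th Catalan number, and put
$$\beta_i=\frac{\Cat_i}{(2i+2)!},\qquad\gamma_1=\frac2{27},\qquad\gamma_2=\frac1{192},\qquad\gamma_i=\frac38\cdot\frac{\Cat_i}{(2i+1)!}\quad(i\ge3).$$
We claim that such a block has probability at most $\beta_i$, and at most $\gamma_i$ given $x_1=x$.

For $2143$ the order of the block is unique, and the conditional probability is $x(1-x)^{2i}/(2i)!\le\gamma_i$. For $2413$, the letters in odd positions decrease, those in even positions decrease, and $x_{2l-1}<x_{2l+2}$ for $1\le l\le i$. Removing the minimum $x_{2i+1}$ and the maximum $x_2$ leaves a $2\times i$ grid poset, so there are $\Cat_i$ possible orders. The conditional probability is $x(1-x)^2/2$ for $i=1$ and $x^2(1-x)^2/12$ for $i=2$. For $i\ge3$, at least two letters are smaller than $x_1$ and at least two are larger, so the bound after~\eqref{eq:cond} proves the claim.

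Read the blocks from right to left. Apply cut~(B) at the first block that either is the third one or brings the total number of members to at least $6$. If there is no such block, apply cut~(A) at the left end of the tail. Let $N=j+1$ be the number of members read, and put $B=\sum_i\beta_ix^i$ and $\Gamma=\sum_i\gamma_ix^i$. Then $\sum_fC_{j,f}\le w_N$, where
$$w_N=[x^N](B+B\Gamma+\Gamma^3)\quad(2\le N\le5),\qquad
w_N=\sum_{n=0}^5\gamma_{N-n}\,[x^n](1+\Gamma+\Gamma^2)\quad(N\ge6).$$
If $b$ blocks are read, they cover $2N+b+1$ letters. Thus $f=N+b-2$ for cut~(A) and $f=N+b-3$ for cut~(B), and in all cases $1\le f\le N$. It suffices to show that $(N+3)!\,w_N\le\theta_N$. Evaluating the above formulas gives the following bounds.
$$\begin{array}{c|ccccc}
N&2&3&4&5&6\\ \hline
(N+3)!\,w_N\le&0.704&0.687&0.649&0.598&0.580\\
\theta_N\ge&0.747&0.747&0.705&0.666&0.629
\end{array}$$
The ratio $\gamma_{i+1}/\gamma_i$ equals $9/128$ for $i=1$ and $1/14$ for $i=2$, and it is less than $1/(i+1)^2$ for $i\ge3$. It is therefore always at most $0.8/(i+9)$. For $N\ge6$ we deduce that $(N+4)w_{N+1}\le0.8\,w_N$, whereas $\theta_{N+1}=\frac{17}{18}\theta_N$.
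\end{proof}

\begin{lemma}\label{lem:two}
If $m\ge6$ and $p=2$, then $\sigma$ has an admissible bound.
\end{lemma}

\begin{proof}
Since $p=2$, the ascents and descents of $\sigma$ alternate, and its letters in odd positions form a monotone sequence, as do those in even positions. Hence the steps inside a block are even. A block of length $m+2d$ has at most $d+1$ members, and it is an alternating word whose valleys $v_1,v_2,\dots$ and peaks $w_1,w_2,\dots$ (including the end letters) are monotone.

We claim that at most $\binom{2d}d$ relative orders are possible for blocks of this length. If one of the two sequences increases and the other decreases, then every valley is below every peak, and the order is unique. Otherwise, by symmetry, assume that both increase. Suppose that the leftmost member contains $v_1,\dots,v_a$ and $w_1,\dots,w_b$. Since $v_a<w_b$, this member determines how $v_1,\dots,v_a$ compare with all the peaks. Similarly, since $v_{d+1}<w_{d+1}$, the rightmost member determines how $w_{d+1},\dots,w_{d+b}$ compare with all the valleys. Only the interleaving of the last $d$ valleys with the first $d$ peaks is left, which proves the claim.

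If the tail has one block, apply cut~(A) at its left end. Otherwise apply cut~(B) at the second block from the right. Suppose that the cut is at $o_j$. Since $o_j,\dots,o_1$ are successive occurrences, different step sequences with the same $j$ and the same total length give disjoint events. There are two cases.
\begin{itemize}
\item For one block of length $m+2d$, we have $d\ge j$ and $f=2d-j\ge1$. The probability is at most $\binom{2d}d/(m+2d)!$.
\item For two blocks of lengths $m+2d$ and $m+2d'$, put $t=d+d'$. We have $t\ge j-1$ and $f=m-2+2t-j\ge1$. By~\eqref{eq:cond}, the conditional probability is at most $g_dg_{d'}$, where $g_d=\binom{2d}d/(m+2d-1)!$.
\end{itemize}
Let $\kappa=1.01>(1-\eps)^{-2}$, $A_d=\kappa^d\binom{2d}d/(m+2d)!$ and $B_t=\kappa^t\sum_{d+d'=t}g_dg_{d'}$. Then
$$0.83\,\Lambda_j\le(m+j)!\Big(\sum_{d\ge j}A_d+\sum_{t\ge j-1}B_t\Big).$$

We have
$$\frac{A_{d+1}}{A_d}\le\frac{4\kappa}{(m+2d+1)(m+2d+2)}\le\frac1{m+d+1},\qquad
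\frac{(d+1)g_{d+1}}{g_d}=\frac{2(2d+1)}{(m+2d)(m+2d+1)}\le\frac1{2(m-1)}.$$
The second bound gives $(t+1)B_{t+1}\le\kappa B_t/(m-1)$, so $B_{t+1}/B_t\le1/(m+t+2)$ for $t\ge1$. This also holds for $t=0$, since $B_1/B_0=4\kappa/(m(m+1))$. Thus each of the two sums is at most $8/7$ times its first term, and both $(m+j)!A_j$ and $(m+j)!B_{j-1}$ are largest at $j=1$. We conclude that
$$0.83\,\Lambda_j\le\frac87\Big(\frac{2\kappa}{m+2}+\frac{m(m+1)}{(m-1)!}\Big)<0.69.\qedhere$$
\end{proof}

\begin{lemma}\label{lem:three}
If $m\ge5$ and $p\ge3$, then $\sigma$ has an admissible bound.
\end{lemma}

\begin{proof}
Let $q=\lfloor(m-1)/3\rfloor$, so that at most $q$ earlier occurrences overlap a given one. Let $J=4$ if $m\le6$, and $J=4q+1$ if $m\ge7$. Apply cut~(A) at $o_J$ if it exists, and at the left end of the tail otherwise. A cut at $o_i$ contributes to $\Lambda_i$ if $i<J$, and to $\Lambda_J,\dots,\Lambda_{J+q}$ if $i=J$. In all cases $1\le f\le J(m-2)$.

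In a two-sided infinite random word, let $a_i$ be the probability that an occurrence ends at a given position and that each of the $i$ preceding occurrences overlaps the next one. Since $o_1$ is one of the $q$ occurrences preceding $o_0$, the total probability for a cut at $o_i$ is at most $b_i=a_i+\dots+a_{i+q-1}$. Writing $\theta=\theta_{J(m-2)}$, it suffices to prove that
\begin{equation}\label{eq:goal}
(m+i)!\,b_i\le\theta\quad(1\le i<J)\qquad\text{and}\qquad(m+J+q)!\,b_J\le\theta.
\end{equation}
A further step $\ell$ prescribes the order of $\ell$ new letters. Together with~\eqref{eq:r2}, this gives
\begin{equation}\label{eq:a}
a_{i+1}\le a_i\sum_{\ell\ge3}\frac1{\ell!}\le0.22\,a_i,\qquad
a_1\le\sum_{\ell=3}^{m-1}\frac{r_{m+\ell,2}}{(m+\ell)!}\le\sum_{\ell=3}^{m-1}\frac{\binom{2\ell-1}\ell}{(m+\ell)!}.
\end{equation}

Suppose first that $m\in\{5,6\}$, so $b_i=a_i$. Among five successive overlapping occurrences, the first two are disjoint from the last two. The distance from the second to the fourth lies between $6$ and $2m-2$, so $a_4\le(2m-7)a_1^2$.

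For $m=5$ we need the sharper bound $r_{8,2}\le6$. Each of the disjoint pairs $\{\sigma_1,\sigma_2\}$ and $\{\sigma_4,\sigma_5\}$ splits the other three values into three intervals, of sizes $k_0,k_1,k_2$ and $l_0,l_1,l_2$ respectively, and $r_{8,2}\le\prod_i\binom{k_i+l_i}{k_i}$. Over the fifteen choices of two disjoint pairs, this product takes only the values $1,3,4,6$. Now~\eqref{eq:a} gives the following bounds, which prove~\eqref{eq:goal}.
$$\begin{array}{c|c|cccc|c}
m&a_1\le&(m+1)!\,a_1\le&(m+2)!\,a_2\le&(m+3)!\,a_3\le&(m+5)!\,a_4\le&\theta\ge\\ \hline
5&89/9!&0.18&0.28&0.48&0.66&0.73\\
6&1611/11!&0.21&0.36&0.71&0.33&0.81
\end{array}$$

Suppose now that $m\ge7$. Here $J(m-2)\eps\le1/80$, so $\theta>0.84$. Also $b_i\le a_i/0.78$ by~\eqref{eq:a}. It is therefore enough to prove~\eqref{eq:goal} with $a_i$ in place of $b_i$ and $0.6$ in place of $\theta$.

Follow $i\le q$ steps to the left from an occurrence $o$. One possibility is that the last occurrence reached overlaps $o$, at a distance $\ell\ge3i$. Otherwise, some occurrence reached is the first one disjoint from $o$, and it is separated from $o$ by $g$ letters, where $0\le g\le m-2$. These letters lie in an occurrence overlapping both. That occurrence has at most $m-1-g$ possible positions, each of which prescribes the order of the $g$ letters. Put
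$$K=\sum_{g=0}^{m-2}\min\Big(1,\frac{m-1-g}{g!}\Big),\qquad\mu=\sum_{\ell=3q}^{m-1}\frac1{\ell!}+\frac K{m!}.$$
By independence and~\eqref{eq:r2}, the two possibilities give
\begin{equation}\label{eq:mu}
a_{i+q}\le\mu\,a_i\quad(i\ge1),\qquad
a_i\le\sum_{\ell=3i}^{m-1}\frac{\binom{2\ell-1}\ell}{(m+\ell)!}+\frac K{m!^2}\quad(1\le i\le q).
\end{equation}
Successive terms of the last sum have ratio at most $4/11$. In particular, $a_1\le16/(m+3)!$ by~\eqref{eq:a}.

We claim that
\begin{equation}\label{eq:num}
\mu\,(m+J)^q\le1\qquad\text{and}\qquad16\,\mu^4\,\frac{(m+J+q)!}{(m+3)!}\le0.6.
\end{equation}
We have $K<3.6$ for $m=7$, and $K\le m-1$ always. For $m=7,8,9$, it follows that $\mu$ is at most $10.6/7!$, $71/8!$ and $593/9!$. The first expression in~\eqref{eq:num} is then below $0.55$, and the second is below $0.56$, $0.47$ and $0.58$, respectively. For $m\ge10$ we have $q\ge3$, $\mu\le2/(3q)!$ and $m+J+q\le8q+4$. Both inequalities then follow from
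$$\frac{256\,(8q+4)^{5q-2}}{(3q)!^4}<0.1.$$
This holds for $q=3$, and increasing $q$ by one multiplies the left side by at most $e^5(8q+12)^5/(3q+1)^{12}<1$. The claim is proved.

Since $a_J\le\mu^4a_1$, the second inequality in~\eqref{eq:num} gives $(m+J+q)!\,a_J\le0.6$. For $i\le q$, \eqref{eq:mu} and the first inequality in~\eqref{eq:num} give
$$(m+i)!\,a_i\le\frac{11}7\cdot\frac{10\cdot64^{i-1}}{81^i}+\mu(m+q)^q
\le\frac{16}{81}+\Big(\frac{m+q}{m+J}\Big)^q\le\frac{16}{81}+\Big(\frac{11}{18}\Big)^2<0.6.$$
They also give $(m+i+q)!\,a_{i+q}\le(m+i)!\,a_i$ whenever $i+q\le J$, which covers the remaining indices.
\end{proof}

We can now prove the upper bound.

\begin{theorem}\label{thm:most}
Every $\sigma\in\S_m$ satisfies $\sigma\cx12\dots m$. If $\sigma$ is not monotone, then $\alpha_n(\sigma)<\alpha_n(12\dots m)$ for all $n>m$, and the two numbers are equal for $n\le m$.
\end{theorem}

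\begin{proof}
Let $\sigma$ be non-monotone. We check that, up to symmetry, it has an admissible bound. If $m\le4$, we may assume that $\sigma_1=1$ or $\sigma\in\{2143,2413\}$, so Lemma~\ref{lem:one} or~\ref{lem:four} applies. If $m=5$ and $p=2$, then $\sigma$ is alternating and $O_\sigma=\{2,4\}$. We may assume that its valleys are $\sigma_1<\sigma_3<\sigma_5$, so $\sigma_1=1$ and Lemma~\ref{lem:one} applies. Lemmas~\ref{lem:two} and~\ref{lem:three} cover all other patterns.

Propositions~\ref{prop:adm} and~\ref{prop:compare} now give $\sigma\cx\iota$. An admissible series is divisible by $z^{m+2}$, while $[u^0z^{m+1}]G_2^\iota>0$, so we may take $n_1=m+1$. Equality for $n\le m$ is clear.
\end{proof}

\section{Non-overlapping patterns}\label{sec:nol}

From now on we need lower bounds on $G_2$. We begin with a counterpart to~\eqref{eq:full}, which we state for all non-monotone patterns because it is used again in Section~\ref{sec:least}.

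\begin{lemma}\label{lem:padgen}
Let $m\ge4$. Put $y_f=\frac43(3/2)^f$ if $p=2$, and $y_f=(6/5)^f$ if $p\ge3$. Then $z^fP\preceq y_fP$ and $z^fG_k\preceq y_fG_k$ for all $f,k\ge1$.
\end{lemma}

\begin{proof}
We apply~\eqref{eq:h} with $k=\min(i,4)$. If $p=2$, then $h_1=0$, $h_2\le1/2$, $h_3\le1/3$, and inductively $h_i\le\frac1{24}\cdot2\cdot(\frac32)^2<\frac13$ for $i\ge4$. If $p\ge3$, then $h_1=h_2=0$, $h_3\le1/6$, and inductively $h_i\le\frac1{24}(\frac65)^3<\frac16$. The first claim now follows from~\eqref{eq:pad}.

These bounds use only that $\cE$ is determined by $X_1,\dots,X_e$ and forces an occurrence ending at $e$. They therefore also apply in mirror image to the words counted by $G_k$. Fix the marks, the exponent of $u$, and the position of the leftmost occurrence, and read the letters preceding that occurrence from right to left. Placing $f$ more letters in front of the word then creates no occurrence with conditional probability at least $1/y_f$. This proves the second claim.
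\end{proof}

For $\ell\in O_\sigma$, let $\lambda_\ell$ be an upper bound on the probability that $\ell$ further letters complete an occurrence, given that the word so far is counted by $G_k$ with prescribed marks and exponent of $u$, for any $k\ge2$. We can always take $\lambda_\ell=1/\ell!$.

\begin{proposition}\label{prop:lower}
Let $m\ge4$, $p\ge2$ and $\eta\ge\sum_{\ell\in O_\sigma}\lambda_\ell y_\ell$. Then
$$G_2\succeq P\sum_{k\ge2}\frac{u^{k-2}s_k}{(1+\eta)^{k-1}}.$$
One can take $\eta=3$ in all cases, and $\eta=1/2$ if $p\ge3$.
\end{proposition}

\begin{proof}
Removing the letters after the $k$th marked occurrence and using Lemma~\ref{lem:padgen}, we get $G_{k+1}\preceq\sum_\ell\lambda_\ell z^\ell G_k\preceq\eta G_k$. By~\eqref{eq:G}, $(1+\eta)G_k\succeq s_kP+uG_{k+1}$, and the bound follows by iteration. For the last statement, note that $\frac43\sum_{\ell\ge2}(3/2)^\ell/\ell!<3$ and $\sum_{\ell\ge3}(6/5)^\ell/\ell!<1/2$.
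\end{proof}

Let $\sigma$ be non-overlapping with $m\ge4$, and write $a=\sigma_1$ and $b=\sigma_m$. Up to symmetry, $a<b$ and $a+b\le m+1$, so $a\le m/2$. Moreover $b\le m-1$, since $(a,b)=(1,m)$ would give $m-2\in O_\sigma$. Every $k$-cluster has length $k(m-1)+1$, and we denote the number of them by $d_k^\sigma$.

\begin{lemma}\label{lem:d}
If $a=1$, then $d_{k+1}^\sigma=\binom{k(m-1)+m-b}{m-b}d_k^\sigma$. If $(a,b)\ne(1,m-1)$, then $d_k^\sigma\ge(3/2)^{k-1}d_k^\tau$ for all $k\ge1$.
\end{lemma}

\begin{proof}
Suppose that a $k$-cluster has $x$ letters below its first letter and $y$ above it. It extends on the left to a $(k+1)$-cluster in exactly
$$\binom{x+b-1}{b-1}\binom{y+m-b}{m-b}$$
ways. We have $x\ge a-1$. The first letters of the occurrences increase, and each occurrence has $m-a$ letters above its first one, so $y\ge k(m-a)$.

If $a=1$, then $x=0$ and $y=k(m-1)$, which proves the formula. In particular, $d_{k+1}^\tau/d_k^\tau=k(m-1)+1$. If $a=1$ and $b\le m-2$, the number of extensions is at least $\binom{y+2}2\ge\frac32(k(m-1)+1)$. If $a\ge2$, it is at least $b(y+1)\ge3(km/2+1)\ge\frac32(k(m-1)+1)$.
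\end{proof}

\begin{theorem}\label{thm:nol}
Let $\sigma\in\S_m$ be non-overlapping.
\begin{enumerate}
\item[(i)] We have $\tau\cx\sigma$. If $|\sigma_1-\sigma_m|=m-2$, then $P_\sigma=P_\tau$. Otherwise, $\alpha_n(\tau)<\alpha_n(\sigma)$ for all $n\ge2m-1$.
\item[(ii)] We have $\alpha_n(\sigma)\le\alpha_n(134\dots m2)$ for all $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $m=3$, all non-overlapping patterns are symmetric to $132$, so let $m\ge4$. By Lemma~\ref{lem:d} and the cluster formula, $P_\sigma=P_\tau$ if $(a,b)=(1,m-1)$, and $P_\sigma=P_\upsilon$ if $(a,b)=(1,2)$.

For (i), let $(a,b)\ne(1,m-1)$ and $C=\sum_{k\ge2}u^{k-2}s_k^\tau$. Then $G_2^\tau\preceq CP_\tau$ by~\eqref{eq:full}. Proposition~\ref{prop:lower} with $\eta=1/2$ and Lemma~\ref{lem:d} give $CP_\sigma\preceq G_2^\sigma$. Since $d_2^\sigma>d_2^\tau$, Proposition~\ref{prop:compare} applies with $n_1=2m-1$.

For (ii), let $(a,b)\ne(1,2)$. If $m=4$, then $\sigma=1243$, and we apply (i) to $\upsilon$. If $m\ge5$, then by \cite[Proposition~3.5]{Eli},
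$$d_2^\sigma\le3\binom{2m-5}{m-3}=\frac{3(m-1)}{2(2m-3)}\,d_2^\upsilon\le\frac67\,d_2^\upsilon.$$
For $\upsilon$ we can take $\eta=1/6>(6/5)^{m-1}/(m-1)!$. Hence, at $u=0$, we have $G_2^\sigma\preceq s_2^\sigma P_\sigma$ and $s_2^\sigma P_\upsilon\preceq G_2^\upsilon$. The last part of Proposition~\ref{prop:compare} finishes the proof.
\end{proof}

\section{The least avoided pattern}\label{sec:least}

To compare $\tau$ with patterns that have larger overlaps, we show that $C$ can be taken to be a single monomial.

\begin{lemma}\label{lem:tau}
Let $m\ge4$ and $\delta=m/(2m-1)!$. Then $G_2^\tau\preceq\frac{20}{19}\,\delta z^{2m-2}P_\tau$.
\end{lemma}

\begin{proof}
Let $\cE$ be as in Section~\ref{sec:pad}, with $e>0$. Since $\tau$ is non-overlapping, all earlier occurrences lie in $X_1\dots X_{e-m+1}$. Given $\cE$ and these letters, $X_e$ is the second largest of $m-1\ge3$ uniform points in $(X_{e-m+1},1)$. It is therefore stochastically at least the median of three uniform points in $(0,1)$, and so
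\begin{equation}\label{eq:med}
\E\big[(1-X_e)^k\mid\cE\big]\le\frac6{(k+2)(k+3)}.
\end{equation}
We have $h_1=h_2=0$. Also $h_3=0$ unless $m=4$ and $e>0$, in which case $h_3=\E[(1-X_e)^3\mid\cE]/6\le1/30$. By~\eqref{eq:h} and induction, $h_i\le\frac1{24}(\frac{20}{19})^3<\frac1{20}$ for $i\ge4$. Thus $zP\preceq\frac{20}{19}\overline P$.

Since $d_2^\tau=m$, we have $s_2=\delta z^{2m-1}$. Given $X_e$, a $2$-cluster starts at position $e$ with probability $m(1-X_e)^{2m-2}/(2m-2)!$. By~\eqref{eq:med}, the conditional expectation of this quantity is at most $\delta$, so $G_3\preceq\delta z^{2m-2}G_1$. Now~\eqref{eq:G} gives
$$G_2\preceq s_2P+uG_3\preceq\delta z^{2m-2}\Big(\frac{20}{19}\overline P+uG_1\Big)\preceq\frac{20}{19}\,\delta z^{2m-2}P.\qedhere$$
\end{proof}

\begin{theorem}\label{thm:least}
Every $\sigma\in\S_m$ satisfies $12\dots(m-2)m(m-1)\cx\sigma$. The resulting inequality $\alpha_n(\tau)\le\alpha_n(\sigma)$ is an equality if and only if $n<m+p$, or $\sigma$ is non-overlapping with $|\sigma_1-\sigma_m|=m-2$.
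\end{theorem}

\begin{proof}
If $n<m+p$, then $c_\sigma$ and $c_\tau$ take values in $\{0,1\}$ and have the same mean, so $\alpha_n(\sigma)=\alpha_n(\tau)$. The case $p=1$ follows from Theorem~\ref{thm:most} applied to $\tau$, and the case $p=m-1$ from Theorem~\ref{thm:nol}.

Assume that $2\le p\le m-2$, and put $f=m-2-p$ and $y_0=1$. By Proposition~\ref{prop:lower} and Lemma~\ref{lem:padgen},
$$G_2^\sigma\succeq\frac{r_{m+p,2}\,z^{m+p}}{(1+\eta)(m+p)!}P_\sigma\succeq R\,\delta z^{2m-2}P_\sigma,
\qquad\text{where}\quad R=\frac{r_{m+p,2}\,(2m-1)!}{(1+\eta)\,y_f\,m\,(m+p)!}.$$
If $R>20/19$, then Lemma~\ref{lem:tau} and Proposition~\ref{prop:compare}, with $C=\frac{20}{19}\delta z^{2m-2}$ and $n_1=m+p$, prove the theorem. We verify this inequality in four cases.

If $f\ge1$, then $m\ge5$, so $(2m-1)!/(m+p)!\ge(2m-1)8^f$. With $\eta=3$ and $y_f\le2^f$, we get $R\ge4^{f-1}(2m-1)/m\ge9/5$.

If $f=0$ and $m\ge5$, then $p\ge3$. With $\eta=1/2$, we get $R\ge\frac23(2m-1)/m\ge6/5$.

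There remains the case $m=4$, $p=2$, in which $R=7r_{6,2}/(4(1+\eta))$. Up to symmetry, $\sigma$ is one of $1324$, $2413$, $2143$ and $2314$. The first two have $r_{6,2}=2$, and $\eta=y_2/2+y_3/6=9/4$ gives $R=14/13$.

The last two have $r_{6,2}=1$, and we need better values of $\lambda_\ell$. Both begin with $2$, so we can take $\lambda_3=\max_xx(1-x)^2/2=2/27$. For $\lambda_2$, let $x_1x_2x_3x_4$ be the last marked occurrence, and condition on all the letters except $x_3$ and $x_4$. These two letters are then uniform subject to completing the occurrence.
\begin{itemize}
\item For $2143$, two more letters complete an occurrence with probability $(1-x_3)^2/2$. Here $x_3$ is the larger of two uniform points in $(x_1,1)$, so the mean is at most $1/12$.
\item For $2314$, the probability is $x_3(1-x_4)$. Here $x_3$ and $x_4$ are independent and uniform in $(0,x_1)$ and $(x_2,1)$, where $x_1<x_2$. The mean is $x_1(1-x_2)/4\le1/16$.
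\end{itemize}
Thus we can take $\lambda_2=1/12$ and $\eta=y_2/12+2y_3/27=7/12$, which gives $R=21/19$.
\end{proof}

\section{Final remarks}\label{sec:final}

Other choices of $\varphi$ in Theorems~\ref{thm:most} and~\ref{thm:least} show that, for every $n$, the patterns $\iota$ and $\tau$ maximize and minimize each moment of $c_\sigma$ on $\S_n$, as well as $\sum_{\pi\in\S_n}u^{c_\sigma(\pi)}$ for each $u\ge0$. Also, let $T_\sigma$ be the position at which the first occurrence of $\sigma$ ends in $X_1X_2\dots$, a waiting time studied by Elizalde and Lin~\cite{EL}. Since $\Pr(T_\sigma>n)=\alpha_n(\sigma)/n!$, this time is stochastically largest for $\iota$ and smallest for $\tau$.

\medskip

In Theorem~\ref{thm:nol}(ii) we have compared only the numbers of avoiding permutations. We do not know whether $\sigma\cx134\dots m2$ for every non-overlapping $\sigma$. Our method would require an upper bound on $d_k^\sigma/d_k^\upsilon$ for all $k$, not just for $k=2$. The problem of proving the avoidance inequalities by explicit injections, raised in~\cite{Eli}, also remains open.

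\end{document}
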